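\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Mod}[1]{\mathsf{Mod}\mbox{-}#1}
\newcommand{\Ctra}[1]{\mathsf{Ctra}\mbox{-}#1}
\newcommand{\Disc}[1]{#1\mbox{-}\mathsf{Discr}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Hfr}{\mathfrak{H}}
\newcommand{\Ifr}{\mathfrak{I}}
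\newcommand{\Jfr}{\mathfrak{J}}
\newcommand{\Ffr}{\mathfrak{F}}
\newcommand{\newterm}[1]{\emph{#1}}

\title{Topological endomorphism rings of $\Sigma$-coperfect modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over an arbitrary field, we construct a module of dimension $\aleph_1$ which is $\Sigma$-coperfect over its endomorphism ring and has no indecomposable direct summand. This answers a question of Angeleri Hügel and Saorín in the negative. It also disproves the topological version of Bass' Theorem P conjectured by Positselski and Šťovíček, and does so at two separate places: the descending chain condition on cyclic discrete modules does not make Bass flat contramodules projective, and projectivity of Bass flat contramodules does not make all flat contramodules projective. On the other hand, we prove that the three conditions are equivalent whenever the topology has a base of two-sided ideals. The counterexamples exist in ZFC and can be realized over the Kronecker algebra with three arrows.
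\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By Theorem P of Bass \cite{Bas60}, all flat right modules over a ring are projective precisely when the ring has the descending chain condition on principal left ideals. The role of perfect rings among modules is played by the modules with a perfect decomposition, that is, by the direct sums of locally T-nilpotent families of modules with local endomorphism rings. Such a module $M$ is $\Sigma$-coperfect over its endomorphism ring $\Sfr$, meaning that the $\Sfr$-module $M^{(\omega)}$ has the descending chain condition on cyclic submodules. In 2006, Angeleri Hügel and Saorín asked whether the converse holds, as it does for rings (\cite[\S 2, Question 1]{AS06}, see also \cite[Introduction]{PS22}):
\begin{quote}
\emph{Does every module which is $\Sigma$-coperfect over its endomorphism ring have a perfect decomposition?}
\end{quote}

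Positselski \cite{Pos22} and Positselski and Šťovíček \cite{PS22} developed the corresponding theory for a complete and separated topological ring $\Sfr$ with a base of open left ideals, the model case being an endomorphism ring with the finite topology. Consider the following conditions:
\begin{enumerate}
\item[(P)] every flat right $\Sfr$-contramodule is projective,
\item[(B)] every Bass flat right $\Sfr$-contramodule is projective,
\item[(D)] every discrete left $\Sfr$-module has the descending chain condition on cyclic submodules.
\end{enumerate}
The endomorphism ring of $M$ satisfies (P) if and only if $M$ has a perfect decomposition. In general, there are implications
\begin{equation}\label{I1}
\text{(P)} \implies \text{(B)} \implies \text{(D)},
\end{equation}
and the conjectural topological Theorem P of \cite[\S 14]{PS22} predicts that both can be reversed. This is known when $\Sfr$ is commutative \cite{Pos22}, when it has a countable base of neighborhoods of zero \cite{PS22}, and when it is topologically coherent, the last case going back to Roos \cite{Roo69}. Accordingly, the question above has a positive answer for countably generated modules and for modules with a commutative endomorphism ring \cite{PS22}. For topologies with a base of two-sided ideals, the equivalence is proved in \cite{Pos22} under further hypotheses, for instance that there are only finitely many semisimple discrete quotient rings.

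In this paper we settle both the question and the conjecture. Our setting resembles that of Hrbek's work on tilting complexes \cite{Hrb22}, which in turn builds on \cite{PS21}. There, an object is studied through a module over a ringoid and the topological endomorphism ring of that module. The $\Add$-closure becomes the category of projective contramodules, and the contratensor product ties it to the category of discrete modules. We use the module case of this dictionary to analyze our examples. We build a representation of a quiver whose topological endomorphism ring can be written down in full. Its discrete modules have the required chain condition, while the contratensor products with the simple ones reveal a flat contramodule which is not projective.

After collecting the background in Section 2, we begin in Section 3 with the positive result. The three conditions of \eqref{I1} are equivalent for every complete and separated ring with a base of two-sided ideals, with no further hypothesis (Theorem~\ref{two-sided}). As a consequence, we obtain a criterion for the existence of projective covers in the tilting hearts of \cite{Hrb22} when the topology is two-sided (Corollary~\ref{tilting}).

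In Section 4, we construct two modules $M(\omega)$ and $M(\omega_1)$ and compute their endomorphism rings. The only set-theoretic input is the coherent sequence of injections from the usual construction of an Aronszajn tree. The underlying phenomenon, that uncountable inverse limits do not preserve surjections, is classical \cite{HS54}. Here it serves to prevent primitive idempotents from lifting.

In Section 5, we prove the main Theorem~\ref{main}. Both modules are $\Sigma$-coperfect over their endomorphism rings and neither has an indecomposable direct summand. The endomorphism ring of $M(\omega)$ satisfies (D) but not (B), and that of $M(\omega_1)$ satisfies (B) but not (P). The modules are $\aleph_1$-generated and have Loewy length two over their endomorphism rings, and both of these values are the least possible (Remark~\ref{optimal}). Finally, in Section 6 we transfer the examples to a five-dimensional hereditary algebra.

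\section{$\Add$-closures and perfect decompositions}
This section fixes the notation and states the known results we rely on. Rings are unital, modules over a ring $A$ are right modules, and their endomorphisms act on the left. We follow the choice of sides in \cite{Hrb22}, which is opposite to that in \cite{PS21,PS22,Pos22}.

\subsection{Contramodules and discrete modules}
By a \newterm{topological ring} we always mean a complete and separated topological ring $\Sfr$ in which the open left ideals form a base of neighborhoods of zero. A left $\Sfr$-module is \newterm{discrete} if each of its elements has an open annihilator. These modules form a category $\Disc \Sfr$, which is closed under submodules, quotients and direct sums.

For a set $Y$, let $\Sfr[[Y]]$ be the set of $Y$-indexed families in $\Sfr$ converging to zero. A \newterm{right $\Sfr$-contramodule} is an algebra over the monad $Y \mapsto \Sfr[[Y]]$ on the category of sets. We need only the following formal properties, for which see \cite[\S 6, \S 7]{PS21} or \cite[\S 2.1, \S 5.1]{Hrb22}. The contramodules form a cocomplete abelian category $\Ctra \Sfr$. The ring $\Sfr$ is a projective generator, its endomorphisms are the left multiplications, and $\Sfr[[Y]]$ is the coproduct of $Y$ copies of it. For $X \in \Disc \Sfr$, the \newterm{contratensor product} $- \odot_\Sfr X$ is a colimit-preserving functor from $\Ctra \Sfr$ to abelian groups. It sends $\Sfr$ to $X$, and left multiplication by $a \in \Sfr$ to the action of $a$ on $X$. In particular, for an idempotent $e \in \Sfr$ there is a natural isomorphism
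\begin{equation}\label{E:ctr}
e\Sfr \odot_\Sfr X \cong eX.
\end{equation}

A contramodule $\Ffr$ is \newterm{flat} if $\Ffr \odot_\Sfr -$ is exact on $\Disc \Sfr$. Direct limits of projective contramodules are flat. A \newterm{Bass flat} contramodule is the direct limit in $\Ctra \Sfr$ of a sequence
$$\Sfr \xrightarrow{a_0} \Sfr \xrightarrow{a_1} \Sfr \xrightarrow{a_2} \cdots, \qquad a_n \in \Sfr.$$

\subsection{Endomorphism rings}
The endomorphism ring of a module $M$ will always carry the \newterm{finite topology}, for which the annihilators of finite subsets of $M$ form a base of open left ideals.

\begin{theorem}[{\cite[Theorem 7.1, Proposition 7.3]{PS21}, \cite[Theorem 2.1]{Hrb22}}]\label{T:add}
For any $M \in \Mod A$, the ring $\Sfr = \End_A(M)$ is complete and separated. The functor $\Hom_A(M,-)$ induces an equivalence between the category $\Add(M)$ of direct summands of direct sums of copies of $M$ and the category of projective $\Sfr$-contramodules. It takes the coproduct $M^{(Y)}$ to the coproduct $\Sfr[[Y]]$.
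\end{theorem}

A decomposition $M = \bigoplus_{j \in J} M_j$ is \newterm{perfect} if all the rings $\End_A(M_j)$ are local and the family is \newterm{locally T-nilpotent}. The latter means that for any sequence of non-isomorphisms $f_n\colon M_{j_n} \to M_{j_{n+1}}$, $n \geq 0$, and any $x \in M_{j_0}$, we have $f_n \cdots f_0(x) = 0$ for some $n$. The indices $j_n$ are allowed to repeat.

\begin{theorem}[{\cite[\S 4, \S 10, \S 14]{PS22}}]\label{T:PS}
Let $\Sfr$ be a topological ring.
\begin{enumerate}
\item[(i)] There are a ring $A$ and $M \in \Mod A$ such that $\Sfr \cong \End_A(M)$ as topological rings.
\item[(ii)] For any such $M$, the ring $\Sfr$ satisfies \textup{(P)} if and only if $M$ has a perfect decomposition, if and only if every object of $\Ctra \Sfr$ has a projective cover.
\item[(iii)] The implications \eqref{I1} hold.
\end{enumerate}
\end{theorem}

A module $X$ is \newterm{coperfect} if it has the descending chain condition on cyclic submodules, and \newterm{$\Sigma$-coperfect} if $X^{(\omega)}$ is coperfect. Since $M^{(\omega)}$ is discrete over $\Sfr = \End_A(M)$, condition (D) implies that $M$ is $\Sigma$-coperfect over $\Sfr$. The following standard argument in the style of \cite{Bas60} shows that local T-nilpotency then comes for free.

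\begin{lemma}\label{Tnil}
Let $M = \bigoplus_{j \in J} M_j$ with all $\End_A(M_j)$ local. If $M$ is coperfect over $\Sfr = \End_A(M)$, then this decomposition is perfect.
\end{lemma}
\begin{proof}
Given $f_n$ and $x$ as above, put $x_0 = x$ and $x_{n+1} = f_n(x_n)$. The chain $\Sfr x_0 \supseteq \Sfr x_1 \supseteq \cdots$ stabilizes, so $x_n = r f_n(x_n)$ for some $n$ and some $r\colon M_{j_{n+1}} \to M_{j_n}$. If $r f_n$ were invertible, $f_n$ would be a split monomorphism from a non-zero module to an indecomposable one, and thus an isomorphism. Hence $r f_n$ is a non-unit of a local ring. Then $1 - r f_n$ is invertible and $x_n = 0$.
\end{proof}

\section{Topological rings with a base of two-sided ideals}
In view of Lemma~\ref{Tnil}, passing from (D) to (P) is a matter of finding enough idempotents. We show that this is always possible for two-sided topologies. Call a topological ring $\Sfr$ \newterm{pro-perfect} if the open two-sided ideals form a base of neighborhoods of zero and, for each such ideal $\Ifr$, the ring $\Sfr/\Ifr$ is right perfect, that is, has the descending chain condition on principal left ideals. In this section, ``open ideal'' means open two-sided ideal, so that $\Sfr = \varprojlim \Sfr/\Ifr$ as a ring.

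\subsection{Local idempotents}
For idempotents $e$ and $f$, we write $f \leq e$ if $ef = fe = f$. An idempotent $e$ is \newterm{local} if $e\Sfr e$ is a local ring.

\begin{lemma}\label{fitting}
Let $\Sfr$ be pro-perfect and $a \in \Sfr$. Then there is $b \in \Sfr$ such that $ab = ba$, $b = ab^2$, and for each open ideal $\Ifr$ there is $n \geq 1$ with $a^n - a^{n+1}b \in \Ifr$.
\end{lemma}
\begin{proof}
Let $R$ be a ring in which the chain $Rx \supseteq Rx^2 \supseteq \cdots$ stabilizes for every $x$. By a theorem of Dischinger \cite{Dis76}, the same holds on the other side. By \cite{Azu54} and \cite{Dra58}, for each $x \in R$ there is then a unique $y \in R$ such that $xy = yx$, $y = xy^2$, and $x^n = x^{n+1}y$ for some $n \geq 1$.

Apply this to the image of $a$ in each $\Sfr/\Ifr$. By uniqueness, the resulting elements are compatible with the transition maps, and so they define the required $b$.
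\end{proof}

\begin{prop}\label{local}
Let $\Sfr$ be pro-perfect. For every non-zero idempotent $d \in \Sfr$ there is a local idempotent $e \leq d$.
\end{prop}
\begin{proof}
Fix an open ideal $\Jfr$ with $d \notin \Jfr$, and let $E$ be the set of idempotents $e \leq d$ with $e \notin \Jfr$. We first show that $E$ has a minimal element.

Let $C \subseteq E$ be a non-empty chain. In any ring, two comparable idempotents which generate the same left ideal are equal. The chain condition therefore implies that the image of $C$ in $\Sfr/\Ifr$ has a least element, for every open ideal $\Ifr$. These least elements are compatible, so they define an element $e_C \in \Sfr$. Reducing modulo all open ideals, we see that $e_C$ is an idempotent and a lower bound of $C$. Modulo $\Jfr$ it agrees with a member of $C$, and so $e_C \in E$. By Zorn's lemma, $E$ has a minimal element $e$.

Let $a \in e\Sfr e$ and take $b$ as in Lemma~\ref{fitting}. Since $b = ab^2 = b^2a$, we have $b \in e\Sfr e$, and $f = ab$ is an idempotent with $f \leq e$. By minimality, either $f = e$ or $f \in \Jfr$. In the first case, $a$ is a unit of $e\Sfr e$. In the second case, $a^n \equiv a^n f \equiv 0$ modulo $\Jfr$ for some $n$. Thus every non-unit of $e\Sfr e$ is nilpotent modulo $\Jfr$. The elements $a$ and $e - a$ commute, and their sum is an idempotent outside $\Jfr$, so they cannot both be nilpotent modulo $\Jfr$. Hence one of them is a unit, and $e\Sfr e$ is local.
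\end{proof}

\subsection{Theorem P for two-sided topologies}
\begin{theorem}\label{two-sided}
Let $\Sfr$ be a topological ring with a base of open two-sided ideals. Then each of the conditions \textup{(P)}, \textup{(B)}, \textup{(D)} is equivalent to $\Sfr$ being pro-perfect.
\end{theorem}
\begin{proof}
If (D) holds then $\Sfr$ is pro-perfect, because each $\Sfr/\Ifr$ is a discrete module. Conversely, let $\Sfr$ be pro-perfect. A descending chain of cyclic submodules of a discrete module has the form $\Sfr x \supseteq \Sfr a_0x \supseteq \Sfr a_1a_0x \supseteq \cdots$. It is the image of a descending chain of principal left ideals of $\Sfr/\Ifr$, where $\Ifr$ is an open ideal annihilating $x$. Therefore (D) holds.

By Theorem~\ref{T:PS}(iii), it remains to prove (P) for a pro-perfect $\Sfr$. Let $(e_j)_{j \in J}$ be a maximal family of pairwise orthogonal local idempotents. A right perfect ring has no infinite orthogonal family of non-zero idempotents, so each open ideal contains all but finitely many $e_j$. Hence the sum $e = \sum_j e_j$ converges. It is an idempotent, and $1 - e$ is orthogonal to every $e_j$. By Proposition~\ref{local} and maximality, $e = 1$.

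Write $\Sfr = \End_A(M)$ as in Theorem~\ref{T:PS}(i). Convergence in the finite topology means that $M = \bigoplus_j e_jM$, and the rings $\End_A(e_jM) = e_j\Sfr e_j$ are local. By (D) and Lemma~\ref{Tnil}, the decomposition is perfect. Now (P) follows from Theorem~\ref{T:PS}(ii).
\end{proof}

Let $T$ be an object of a compactly generated triangulated category. The \newterm{compact topology} on its endomorphism ring has as a base the annihilators of the morphisms $C \to T$ with $C$ compact. A tilting object $T$ is \newterm{decent} if its definable closure is contained in its heart. In this case, the endomorphism ring $\Sfr$ is complete and separated, and the heart is equivalent to $\Ctra \Sfr$ \cite[Proposition 2.7, Remark 2.9]{Hrb22}. Theorems~\ref{two-sided} and~\ref{T:PS}(ii) thus give the following.

\begin{cor}\label{tilting}
Let $T$ be a decent tilting object such that the compact topology on its endomorphism ring $\Sfr$ has a base of two-sided ideals. Then every object of the heart of $T$ has a projective cover if and only if all discrete quotient rings of $\Sfr$ are right perfect.
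\end{cor}

\section{Modules built from a coherent sequence}
We now turn to one-sided topologies, for which the conclusion of Proposition~\ref{local} can fail completely under (D). From here on, $k$ is an arbitrary field and $\alpha,\beta,\gamma$ denote countable ordinals.

\subsection{Coherent sequences}
We use the following classical theorem of ZFC.

\begin{lemma}[{\cite[proof of Theorem II.5.9]{Kun80}}]\label{aronszajn}
There are injective maps $h_\alpha\colon \alpha \to \omega$, $\alpha < \omega_1$, such that for all $\alpha < \beta$ the maps $h_\alpha$ and $h_\beta$ differ at only finitely many points of $\alpha$.
\end{lemma}

Fix such maps. Put $\Omega = \omega_1 \times \omega$ and $\Omega_\alpha = \alpha \times \omega$. Every countable subset of $\Omega$ lies in some $\Omega_\alpha$. Consequently, a subset of $\Omega$ which has finite intersection with each $\Omega_\alpha$ is finite.

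For two functions $f,f'$ whose domains contain $\Omega_\alpha$, we write $f \equiv_\alpha f'$ if they agree at all but finitely many points of $\Omega_\alpha$. Let $g_\alpha \in k^\Omega$ be the characteristic function of the graph of $h_\alpha$. Then
\begin{equation}\label{E:coh}
g_\beta \equiv_\alpha g_\alpha \qquad \text{for all } \alpha \leq \beta.
\end{equation}
Functions are multiplied pointwise, and we usually leave restrictions to $\Omega_\alpha$ out of the notation.

\begin{lemma}\label{nontrivial}
Let $c\colon \omega_1 \to k$ be a function, regarded as a function on $\Omega$ through the first coordinate. If there is $t \in k^\Omega$ such that $t \equiv_\alpha c\,g_\alpha$ for all $\alpha$, then $c$ has countable support.
\end{lemma}
\begin{proof}
Let $n < \omega$. Since $h_\alpha$ is injective, $c\,g_\alpha$ is non-zero at no more than one point of $\alpha \times \{n\}$. Hence $t$ has finite support on $\alpha \times \{n\}$ for every $\alpha$, and therefore on $\omega_1 \times \{n\}$. It follows that the support of $t$ is countable, so it lies in some $\Omega_\beta$.

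If the support of $c$ is uncountable, choose $\alpha > \beta$ such that $c(\xi) \neq 0$ for infinitely many $\xi$ with $\beta \leq \xi < \alpha$. At each of the corresponding points $(\xi,h_\alpha(\xi))$, the function $c\,g_\alpha$ is non-zero and $t$ is zero. This contradicts $t \equiv_\alpha c\,g_\alpha$.
\end{proof}

\subsection{The construction}
Consider the vector spaces
$$L_\alpha = \{(c,f) \in k \oplus k^{\Omega_\alpha} \mid f \equiv_\alpha c\,g_\alpha\}.$$
The space $L_\alpha$ has a countable basis consisting of $(1,g_\alpha)$ and the vectors $(0,\delta_p)$ for $p \in \Omega_\alpha$, where $\delta_p$ is the characteristic function of $\{p\}$. In particular, $L_0 = k$. By \eqref{E:coh}, restriction of functions gives linear maps $\rho_{\alpha\beta}\colon L_\beta \to L_\alpha$ for $\alpha < \beta$. For $p \in \Omega_\alpha$, let $\iota_{\alpha,p}\colon k \to L_\alpha$ send $1$ to $(0,\delta_p)$.

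Let $\kappa$ be either $\omega$ or $\omega_1$, and let $\pi\colon \Omega \to \kappa$ be the corresponding projection:
$$\pi(\xi,n) = n \ \text{ if } \kappa = \omega, \qquad\qquad \pi(\xi,n) = \xi \ \text{ if } \kappa = \omega_1.$$
In both cases, each fiber of $\pi$ meets the graph of each $h_\alpha$ in at most one point. Let $Q$ be the set of finite sequences of elements of $\kappa$, including the empty sequence $\emptyset$. For $q \in Q$ and $i \in \kappa$, denote by $qi$ the sequence $q$ followed by $i$. For $p \in \Omega$, we write $q * p$ for the sequence $qi$ with $i = \pi(p)$.

\begin{dfn}\label{construction}
Consider the following representation of a quiver with vertex set $\omega_1 \times Q$. The space at the vertex $(\alpha,q)$ is a copy $M_{\alpha,q}$ of $L_\alpha$, and the arrows are
$$\rho_{\alpha\beta}\colon M_{\beta,q} \to M_{\alpha,q} \quad (\alpha < \beta), \qquad\qquad \iota_{\alpha,p}\colon M_{0,q*p} \to M_{\alpha,q} \quad (p \in \Omega_\alpha).$$
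Put $M = M(\kappa) = \bigoplus_{\alpha,q} M_{\alpha,q}$. Let $A$ be the free $k$-algebra on the set of vertices and arrows. We make $M$ an $A$-module by letting a vertex act as the projection onto its summand, and an arrow as the indicated map extended by zero.
\end{dfn}

The module $M$ has dimension $\aleph_1$, and the algebra $A$ has $\aleph_1$ generators. The elements of $\Sfr = \End_A(M)$ are the families of linear endomorphisms of the spaces $M_{\alpha,q}$ which commute with the arrows. This notation is kept until the end of Section 5.

\subsection{The endomorphism ring}
For $s \in k^Q$ and $q \in Q$, define $s_q \in k^\Omega$ by $s_q(p) = s(q * p)$.

\begin{prop}\label{endo}
The elements of $\Sfr$ correspond bijectively to the pairs $(s,t)$, where $s \in k^Q$ and $t = (t_q)_{q \in Q}$ is a family in $k^\Omega$, such that
\begin{equation}\label{E:cond}
t_q \equiv_\alpha (s(q) - s_q)\,g_\alpha \qquad \text{for all } q \in Q \text{ and } \alpha < \omega_1.
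\end{equation}
The pair $(s,t)$ acts on $M_{\alpha,q}$ by
\begin{equation}\label{E:act}
(c,f) \longmapsto (s(q)c,\; c\,t_q + s_q f).
\end{equation}
\end{prop}
\begin{proof}
Formula \eqref{E:act} defines an endomorphism of $k \oplus k^{\Omega_\alpha}$ which multiplies $(0,\delta_p)$ by $s(q*p)$. It preserves $L_\alpha$ if and only if it sends $(1,g_\alpha)$ into $L_\alpha$, and this is condition \eqref{E:cond}. The resulting maps commute with both kinds of arrows, and they determine $s$ and $t$.

Conversely, let $\varphi \in \Sfr$, and let $s(q)$ be the scalar by which $\varphi$ acts on $M_{0,q} = k$. For $(c,f) \in M_{\alpha,q}$, consider the difference
$$\varphi(c,f) - (s(q)c,\, s_q f) \in k \oplus k^{\Omega_\alpha}.$$
Its first coordinate is zero, because $\varphi$ commutes with restriction to $M_{0,q}$. The difference vanishes when $c = 0$, because then $f$ has finite support and $\varphi$ commutes with the maps $\iota_{\alpha,p}$. So it equals $(0,c\,t_{\alpha,q})$ for a unique $t_{\alpha,q} \in k^{\Omega_\alpha}$. As $\varphi$ commutes with $\rho_{\alpha\beta}$, the function $t_{\beta,q}$ extends $t_{\alpha,q}$. These functions therefore glue to some $t_q \in k^\Omega$, and $\varphi$ is given by \eqref{E:act}.
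\end{proof}

We identify endomorphisms with the corresponding pairs. The map $\sigma\colon \Sfr \to k^Q$, $(s,t) \mapsto s$, is a ring homomorphism. By \eqref{E:cond}, its kernel is
$$\Hfr = \{(0,t) \mid \text{each } t_q \text{ has finite support}\}.$$
Let $N \subseteq M$ be the span of the vectors $(0,\delta_p)$ in all the summands $M_{\alpha,q}$. Then \eqref{E:act} gives
\begin{equation}\label{E:rad}
\Hfr M \subseteq N, \qquad \Hfr N = 0, \qquad \Hfr^2 = 0.
\end{equation}
Write $k_q$ for the one-dimensional discrete $\Sfr$-module $M_{0,q}$, on which $(s,t)$ acts by $s(q)$. Both $N$ and $M/N$ are direct sums of modules of this form. As $\Hfr$ is a nilpotent ideal and $\Hfr M \neq 0$, the $\Sfr$-module $M$ is not semisimple. Its Loewy length is thus exactly two.

\begin{lemma}\label{image}
The following statements hold.
\begin{enumerate}
\item[(i)] If $(s,t) \in \Sfr$ and $s(q) \neq 0$, then $s(qi) \neq 0$ for some $i \in \kappa$.
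\item[(ii)] For $r \in Q$, let $\chi_r \in k^Q$ be the characteristic function of the set of sequences having $r$ as an initial segment. Then $u_r = (\chi_r,0)$ is an idempotent of $\Sfr$.
\item[(iii)] If $\kappa = \omega_1$, $(s,t) \in \Sfr$ and $q \in Q$, then $s(qi) = s(q)$ for all but countably many $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Otherwise $s_q = 0$, and \eqref{E:cond} says that $t_q \equiv_\alpha s(q)g_\alpha$ for all $\alpha$. This contradicts Lemma~\ref{nontrivial} for the constant function $c = s(q)$.

$(ii)$: Put $s = \chi_r$. The function $s(q) - s_q$ is zero unless $r = qi$ for some $i$, and in that case it is supported on $\pi^{-1}(i)$. Hence $(s(q) - s_q)g_\alpha$ is non-zero at no more than one point, and \eqref{E:cond} holds with $t = 0$. Pairs of the form $(s,0)$ multiply pointwise, so $u_r$ is idempotent.

$(iii)$: Apply Lemma~\ref{nontrivial} to $t_q$ and the function $c(i) = s(q) - s(qi)$.
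\end{proof}

\begin{prop}\label{superdec}
The $A$-module $M$ has no indecomposable direct summand.
\end{prop}
\begin{proof}
Let $e \in \Sfr$ be a non-zero idempotent. Since $\Hfr^2 = 0$, the idempotent $\sigma(e)$ is non-zero. By Lemma~\ref{image}(i), it takes the value $1$ at two sequences of the form $q$ and $r = qi$. Put $a = e u_r e$. Then $\sigma(a)$ is an idempotent with value $0$ at $q$ and value $1$ at $r$. We have $a^2 - a \in \Hfr$, so $(a^2 - a)^2 = 0$. It follows that $e' = 3a^2 - 2a^3$ is an idempotent of $e\Sfr e$ with $\sigma(e') = \sigma(a)$. Thus $e'$ is different from $0$ and $e$, and $eM$ is decomposable.
\end{proof}

\section{Chain conditions and the main result}
We now examine the two abelian categories attached to $\Sfr$, starting with the discrete modules.

\subsection{Discrete modules}
The key point is that finitely many elements of $M$ only involve a single set $\Omega_\beta$, and on this set the one function $g_\beta$ represents the whole coherent sequence.

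\begin{lemma}\label{codim}
For every open left ideal $\Ifr$ of $\Sfr$ there is a finite set $F \subseteq Q$ such that every $(s,t) \in \Sfr$ with $s|_F = 0$ belongs to $\Hfr + \Ifr$. Consequently, $\Sfr x/\Hfr x$ is finite-dimensional for every element $x$ of a discrete $\Sfr$-module.
\end{lemma}
\begin{proof}
We may assume that $\Ifr$ is the common annihilator of finitely many elements $y_l = (c_l,f_l) \in M_{\alpha_l,q_l}$. Choose $\beta$ above all $\alpha_l$. Let $F$ consist of all the $q_l$, together with all $q_l * p$ such that $p \in \Omega_{\alpha_l}$ and $f_l(p) \neq c_l g_\beta(p)$. By \eqref{E:coh}, this set is finite.

Let $\varphi = (s,t) \in \Sfr$ with $s|_F = 0$. If $q$ is one of the $q_l$, define $t'_q$ to be $t_q + s_q g_\beta$ on $\Omega_\beta$ and zero elsewhere. This function has finite support by \eqref{E:cond}, because $s(q) = 0$. For all other $q$, put $t'_q = 0$. Then $\varphi' = (0,t')$ belongs to $\Hfr$. By the choice of $F$, we have $s_{q_l}f_l = c_l s_{q_l} g_\beta$ on $\Omega_{\alpha_l}$, and so
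$$\varphi(y_l) = (0,\; c_l t_{q_l} + s_{q_l} f_l) = (0,\; c_l t'_{q_l}) = \varphi'(y_l)$$
for each $l$. Hence $\varphi - \varphi' \in \Ifr$.

For the last claim, let $\Ifr$ be the annihilator of $x$. Then $\Sfr x/\Hfr x \cong \Sfr/(\Hfr + \Ifr)$ has dimension at most $|F|$.
\end{proof}

\begin{prop}\label{dcc}
The topological ring $\Sfr$ satisfies \textup{(D)}.
\end{prop}
\begin{proof}
Let $\Sfr x_0 \supseteq \Sfr x_1 \supseteq \cdots$ be a chain in a discrete module. By Lemma~\ref{codim}, its image in $\Sfr x_0/\Hfr x_0$ stabilizes. So there is $m$ such that $x_m \in \Sfr x_n + \Hfr x_0$ for all $n \geq m$. Multiplying by $\Hfr$ and using $\Hfr^2 = 0$, we get $\Hfr x_m \subseteq \Hfr x_n$. Therefore
$$\Hfr x_m \subseteq \Sfr x_n \subseteq \Sfr x_m \qquad \text{for all } n \geq m.$$
Since $\Sfr x_m/\Hfr x_m$ is finite-dimensional as well, the chain stabilizes.
\end{proof}

\subsection{Flat contramodules}
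The idempotents $u_{(i)}$, indexed by the sequences $(i)$ of length one, are pairwise orthogonal. For a finite set $J \subseteq \kappa$, put $v_J = 1 - \sum_{i \in J} u_{(i)}$. If $J \subseteq J'$, then $v_{J'} \leq v_J$, and left multiplication by $v_{J'}$ is a split epimorphism $v_J\Sfr \to v_{J'}\Sfr$ of projective contramodules. Let
$$\Ffr = \varinjlim_J v_J\Sfr$$
be the direct limit in $\Ctra \Sfr$.

\begin{prop}\label{flat}
The contramodule $\Ffr$ is flat and not projective. If $\kappa = \omega$, then $\Ffr$ is Bass flat.
\end{prop}
\begin{proof}
Being a direct limit of projective contramodules, $\Ffr$ is flat. The canonical map $\Sfr \to \Ffr$ is a direct limit of epimorphisms, hence an epimorphism. If $\Ffr$ is projective, we thus have $\Ffr \cong e\Sfr$ for an idempotent $e \in \Sfr$. Taking the contratensor product with $k_q$ and using \eqref{E:ctr}, we find
$$e k_q \cong \Ffr \odot_\Sfr k_q \cong \varinjlim_J v_J k_q = \begin{cases} k & \text{if } q = \emptyset, \\ 0 & \text{otherwise.} \end{cases}$$
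Indeed, every $v_J$ acts as the identity on $k_\emptyset$, while $v_J k_q = 0$ as soon as $J$ contains the first term of $q$. So $\sigma(e)$ is the characteristic function of $\{\emptyset\}$, contrary to Lemma~\ref{image}(i).

Let $\kappa = \omega$. The sets $n = \{0,\ldots,n-1\}$ are cofinal among the finite subsets of $\omega$. Factoring each map $v_n\colon \Sfr \to \Sfr$ through its image shows that $\Ffr$ is the direct limit of $\Sfr \xrightarrow{v_0} \Sfr \xrightarrow{v_1} \Sfr \xrightarrow{v_2} \cdots$.
\end{proof}

For $\kappa = \omega_1$, the obstruction cannot be detected by countably many endomorphisms.

\begin{prop}\label{split}
Let $\kappa = \omega_1$. Then every monomorphism $M^{(\omega)} \to M^{(\omega)}$ of $A$-modules splits, and $\Sfr$ satisfies \textup{(B)}.
\end{prop}
\begin{proof}
Put $W = k^{(\omega)}$. Using the basis of $L_\alpha$, we identify
$$M_{\alpha,q}^{(\omega)} = L_\alpha \otimes_k W = \{(w,f) \in W \oplus W^{\Omega_\alpha} \mid f \equiv_\alpha g_\alpha w\}.$$
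Let $\Phi\colon M^{(\omega)} \to M^{(\omega)}$ be a monomorphism. For each $q \in Q$, it restricts to an injective linear endomorphism $\Phi_q$ of $M_{0,q}^{(\omega)} = W$. If $(\varphi_{mn})_{m,n<\omega}$ is the matrix of $\Phi$ over $\Sfr$, then the matrix of $\Phi_q$ has the entries $\sigma(\varphi_{mn})(q)$. There are only countably many entries, so Lemma~\ref{image}(iii) provides $\gamma_q < \omega_1$ such that $\Phi_{qi} = \Phi_q$ for all $i \geq \gamma_q$.

Choose one left inverse for each injective linear endomorphism of $W$, and let $\Psi_q$ be the one chosen for $\Phi_q$. Then
\begin{equation}\label{E:psi}
\Psi_{q*p} = \Psi_q \qquad \text{for all } p \in \Omega \setminus \Omega_{\gamma_q}.
\end{equation}
For $(w,f) \in M_{\alpha,q}^{(\omega)}$, define $\Psi(w,f) = (\Psi_q w, f')$, where
$$f'(p) = \Psi_{q*p}\,f(p) + g_{\gamma_q}(p)\,(\Psi_q - \Psi_{q*p})\,w \qquad (p \in \Omega_\alpha).$$
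We check that this pair lies in $M_{\alpha,q}^{(\omega)}$. After discarding finitely many $p \in \Omega_\alpha$, we have $f(p) = g_\alpha(p)w$, and by \eqref{E:coh} also $g_{\gamma_q}(p) = g_\alpha(p)$ whenever $p \in \Omega_{\gamma_q}$. For the remaining $p \in \Omega_{\gamma_q}$, the terms containing $\Psi_{q*p}$ cancel, leaving $f'(p) = g_\alpha(p)\Psi_q w$. For the remaining $p \notin \Omega_{\gamma_q}$, the same equality follows from \eqref{E:psi}. Thus $f' \equiv_\alpha g_\alpha \Psi_q w$, as required.

The formula for $\Psi$ does not depend on $\alpha$, so $\Psi$ commutes with the arrows $\rho_{\alpha\beta}$. It sends $(0,\delta_p w)$ to $(0,\delta_p\Psi_{q*p}w)$, so it commutes with the arrows $\iota_{\alpha,p}$ too. Hence $\Psi$ is an $A$-linear endomorphism of $M^{(\omega)}$. The endomorphism $\Theta = \Psi\Phi - 1$ vanishes on every $M_{0,q}^{(\omega)}$, which means that all its matrix entries lie in $\Hfr$. By \eqref{E:rad}, $\Theta$ maps $M^{(\omega)}$ into $N^{(\omega)}$ and annihilates $N^{(\omega)}$. Therefore $\Theta^2 = 0$, and $(1 - \Theta)\Psi$ is a left inverse of $\Phi$.

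Finally, let $a_0,a_1,\ldots \in \Sfr$, and consider the monomorphism
$$\Phi(x_0,x_1,x_2,\ldots) = (x_0,\; x_1 - a_0x_0,\; x_2 - a_1x_1,\; \ldots).$$
By Theorem~\ref{T:add}, the cokernel of $\Hom_A(M,\Phi)\colon \Sfr[[\omega]] \to \Sfr[[\omega]]$ is the Bass flat contramodule defined by the sequence $(a_n)$. Since $\Phi$ splits, this cokernel is projective.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{main}
Let $k$ be a field, let $\kappa \in \{\omega,\omega_1\}$, and let $M = M(\kappa)$ and $\Sfr = \End_A(M)$ be as above.
\begin{enumerate}
\item[(i)] The module $M$ has dimension $\aleph_1$. It is $\Sigma$-coperfect and of Loewy length two over $\Sfr$, and it has no indecomposable direct summand over $A$. In particular, $M$ has no perfect decomposition.
\item[(ii)] If $\kappa = \omega$, then $\Sfr$ satisfies \textup{(D)} but not \textup{(B)}.
\item[(iii)] If $\kappa = \omega_1$, then $\Sfr$ satisfies \textup{(B)} but not \textup{(P)}.
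\end{enumerate}
Thus the question of Angeleri Hügel and Saorín has a negative answer, and neither implication in \eqref{I1} can be reversed.
\end{theorem}
\begin{proof}
The dimension and the Loewy length were determined in Section 4. The rest of $(i)$ follows from Propositions~\ref{superdec} and~\ref{dcc}. Statement $(ii)$ combines Propositions~\ref{dcc} and~\ref{flat}, and statement $(iii)$ combines Propositions~\ref{flat} and~\ref{split}.
\end{proof}

\begin{rmk}\label{optimal}
Neither the size nor the Loewy length in Theorem~\ref{main}(i) can be lowered. A countably generated module which is $\Sigma$-coperfect over its endomorphism ring has a perfect decomposition \cite{PS22}. If a module is semisimple over its endomorphism ring, then so are all discrete modules over that ring. By the topological Wedderburn--Artin theorem of \cite{PS22}, all contramodules are then projective, and the module has a perfect decomposition by Theorem~\ref{T:PS}(ii).
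\end{rmk}

\begin{rmk}
By the main result of \cite{BPS22}, a direct limit of projective contramodules which has a projective cover is projective. So $\Ffr$ has no projective cover.

One can also see where the structural form of Theorem P breaks down. It requires the quotient by the topological Jacobson radical to be complete. In our examples this radical is $\Hfr$, since $\Hfr$ is nilpotent and is the common annihilator of the simple discrete modules $k_q$. By Lemma~\ref{codim}, the quotient topology on $\Sfr/\Hfr \subseteq k^Q$ is that of pointwise convergence. This subalgebra is dense, because the idempotents $\chi_r$ separate the points of $Q$, and it is proper by Lemma~\ref{image}(i). Hence $\Sfr/\Hfr$ is not complete.
\end{rmk}

\section{Example: The Kronecker algebra with three arrows}
The size of the algebra $A$ plays no role in Theorem~\ref{main}. Let $\Lambda$ be the path algebra over $k$ of the quiver with two vertices and three parallel arrows. We move the examples to $\Lambda$ using a version of the embedding techniques of Corner \cite{Cor69} and Brenner \cite{Bre74}. We give the proof because the topology has to be preserved.

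\begin{prop}\label{kronecker}
Let $A$ be a $k$-algebra with at most $\aleph_1$ generators, $M$ an $A$-module of dimension $\aleph_1$, and $\Sfr = \End_A(M)$. Then there is a $\Lambda$-module $M'$ of dimension $\aleph_1$ and an isomorphism of topological rings $\End_\Lambda(M') \cong \Sfr$ under which $M'$ becomes a direct sum of copies of the $\Sfr$-module $M$.
\end{prop}
\begin{proof}
Let $(a_j)_{j < \omega_1}$ generate $A$, and choose pairwise distinct subsets $Y_j \subseteq \omega$ for $j < \omega_1$. Let $V = M^{(\omega_1 \times \omega)}$, and write $x[j,n]$ for the element $x \in M$ placed in the summand $(j,n)$. Define five linear operators on $V$ by
\begin{align*}
b_1(x[j,n]) &= x[j,n+1], & b_2(x[j,n]) &= \begin{cases} x[j,n-1] & n > 0, \\ 0 & n = 0, \end{cases} \\
b_3(x[j,n]) &= \begin{cases} x[j,n] & n \in Y_j, \\ 0 & n \notin Y_j, \end{cases} & b_4(x[j,n]) &= x[0,n], \\
b_5(x[j,n]) &= (xa_j)[0,n].
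\end{align*}
The diagonal action of $\Sfr$ commutes with all of them. Conversely, let $\varphi$ be a linear operator commuting with $b_1,\ldots,b_5$. It preserves the kernel $\bigoplus_j M[j,0]$ of $b_2$, and acts there by a matrix $(\varphi_{ij})$ of linear endomorphisms of $M$. Because of $b_1$, it acts by the same matrix on $\bigoplus_j M[j,n]$ for every $n$. Commuting with $b_3$ forces $\varphi_{ij} = 0$ for $i \neq j$, as $Y_i \neq Y_j$. Commuting with $b_4$ forces $\varphi_{jj} = \varphi_{00}$, and commuting with $b_5$ makes $\varphi_{00}$ an $A$-linear map. So the centralizer of $b_1,\ldots,b_5$ is $\Sfr$.

Next, let $U = \bigoplus_{l=0}^6 V[l]$ be a sum of seven copies of $V$. Let $y$ be the operator sending $v[l]$ to $v[l+1]$ for $l < 6$, and $v[6]$ to zero. Let $z$ be given by
$$z(v[0]) = 0, \qquad z(v[1]) = v[0], \qquad z(v[l]) = v[l-1] + (b_{l-1}v)[l-2] \quad (2 \leq l \leq 6).$$
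The kernel of $z$ is $V[0]$. An operator commuting with $y$ and $z$ therefore preserves $V[0]$, and because of $y$ it acts by one and the same endomorphism of $V$ on all seven summands. Such a diagonal operator commutes with $z$ exactly when this endomorphism commutes with $b_1,\ldots,b_5$. So the centralizer of $y$ and $z$ is again $\Sfr$.

Let $M'$ be the representation with $U$ at both vertices and with the three maps $1,y,z$. Then $\End_\Lambda(M') = \Sfr$, acting diagonally on a direct sum of $\aleph_1$ copies of $M$. The annihilators of finite subsets of $M'$ are the same as the annihilators of finite subsets of $M$, so the two finite topologies agree.
\end{proof}

\begin{cor}\label{findim}
Over any field, there are $\Lambda$-modules of dimension $\aleph_1$ which are $\Sigma$-coperfect over their endomorphism rings and have no indecomposable direct summand. The endomorphism ring can be chosen to satisfy \textup{(D)} but not \textup{(B)}, or to satisfy \textup{(B)} but not \textup{(P)}.
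\end{cor}
\begin{proof}
Apply Proposition~\ref{kronecker} to the modules of Theorem~\ref{main}. Conditions (P), (B), (D) and the absence of primitive idempotents depend only on the topological ring, and (D) implies $\Sigma$-coperfectness.
\end{proof}

\begin{rmk}
The examples also rule out a triangulated analogue of Theorem P. Regard a module $M'$ from Corollary~\ref{findim} as an object of the derived category $\D(\Mod \Lambda)$. By \cite[Remark 2.3]{Hrb22}, the compact topology on its endomorphism ring $\Sfr$ coincides with the finite topology. For every compact object $C$, the $\Sfr$-module $\Hom_{\D(\Mod \Lambda)}(C,M')$ is therefore discrete, and so it is $\Sigma$-coperfect. Nevertheless, $M'$ has no indecomposable direct summand in $\D(\Mod \Lambda)$.
\end{rmk}

\end{document}
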